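\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\feas}{\mathbf{FEAS}_\R}
\newcommand{\disc}{\mathbf{ADISCVAN}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\begin{document}
\title{New Hardness Thresholds in Algorithmic\\ Real Fewnomial Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of isolated real roots of a sparse polynomial system is bounded independently of its degree, and one may hope that large degree is equally harmless for deciding whether a real root exists. We give a natural family for which this hope fails. For polynomials that are quadratic in all but two of their variables, real feasibility can be decided in polynomial time when exponents are written in unary. When exponents are written in binary, a polynomial-time algorithm would imply $\mathbf{FPT}=\mathbf{W}[2]$ and would solve satisfiability in time $2^{O(\sqrt n)}$. We also locate a threshold in the signs of the coefficients. With one negative coefficient real feasibility is a convex problem. With two it is $\np$-hard, and the positive zero set can have exponentially many connected components. Finally, we show that the vanishing of the discriminant of a sparse univariate polynomial is $\np$-hard under deterministic reductions. The complexity of real feasibility in a fixed total number of variables is not settled here.
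\end{abstract}

\section{Introduction and Main Results}
For a family $\mathcal F$ of polynomials with integer coefficients, let $\feas(\mathcal F)$ be the problem of deciding whether a given $f\in\mathcal F$ has a real root. The input is the list of terms of $f$, and $\size(f)$ counts the binary digits of all coefficients and exponents. The degree of $f$ can therefore be exponential in $\size(f)$.

By Khovanskii's theorem \cite{kho}, the degree plays no role in bounding the number of connected components of a real zero set. Bihan, Rojas, and Stella \cite{brs,brs09} asked how much of this survives at the level of algorithms. They gave a polynomial-time algorithm for $n$-variate $(n+2)$-nomials with $n$-dimensional support and $n$ fixed, and proved $\np$-hardness for $n+n^\varepsilon$ terms with $n$ varying. Their hard instances have bounded degree, so these say nothing about the cost of large exponents. On that question they observed that degree may be less of an obstacle over $\R$ than over $\C$, but also conjectured that $\feas(\Z[x_1])$ is $\np$-hard. This is half of their Univariate Threshold Conjecture.

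We study two families, each one small step away from a family that is well understood.

\begin{dfn}
Let $\cQ_r$ consist of all $f\in\Z[x_1,\ldots,x_r,y_1,\ldots,y_n]$, with $n$ arbitrary, whose total degree in $y_1,\ldots,y_n$ is at most $2$. Let $\cN_k$ consist of all integer polynomials, in any number of variables, that have only even exponents and at most $k$ negative coefficients. \dia
\end{dfn}

Thus $\cQ_0$ is the family of quadrics, for which real feasibility is in $\pp$. Barvinok \cite{bar} even handles any fixed number of quadratic forms at once. In $\cN_k$, the even exponents merely make all orthants alike.

Recall the {\bf Satisfiability Hypothesis} of Stearns and Hunt \cite{sh}: for no $\varepsilon>0$ can the satisfiability of CNF formulas of length $\ell$ be decided in time $O(2^{\ell^{1-\varepsilon}})$. We use it in place of the Exponential Time Hypothesis, whose refutation was recently announced (see \cite{mit}).

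\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item For each fixed $r$, $\feas(\cQ_r)$ can be decided in time polynomial in $\size(f)+\deg f$.
\item A CNF formula with $n$ variables and length $\ell$ can be converted, in time $2^{O(\sqrt n)}\ell^{O(1)}$, into an $f\in\cQ_2$ that has a real root iff the formula is satisfiable. Hence, under the Satisfiability Hypothesis, there is no $\varepsilon>0$ for which $\feas(\cQ_2)$ can be decided in time $\size(f)^{O((\log\size(f))^{1-\varepsilon})}$.
\item If $\feas(\cQ_2)\in\pp$ then $\mathbf{FPT}=\mathbf{W}[2]$, and in particular $\mathbf{FPT}=\mathbf{W}[1]$.
\item $\feas(\cN_2)$ is $\np$-hard. For each fixed $\varepsilon>0$, it remains so for $n$-variate inputs with at most $n+n^\varepsilon$ terms.
\end{enumerate}
\end{thm}

\begin{ex}
Let $A$ be a matrix and $b$ a vector with entries in $\Z[x_1,x_2]$. Then $\|A(x)y-b(x)\|^2$ lies in $\cQ_2$, and it has a real root iff the linear system $A(x)y=b(x)$ is solvable for some $x\in\R^2$. The hard instances behind Assertions (2) and (3) all have this form, and their coefficients in $A$ and $b$ are $\pm1$ and $\pm2$. \dia
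\end{ex}

To our knowledge, Assertions (1)--(3) give the first family of sparse polynomials for which real feasibility is easy with unary exponents and, under standard hypotheses, intractable with binary ones. Over $\C$ such a gap goes back to Plaisted \cite{pla}, but his reductions rely on roots of unity. Over $\R$, hardness is known for univariate polynomials given by straight-line programs \cite{ps}, a much stronger encoding under which Khovanskii's bound no longer depends on a list of terms. As for upper bounds, the real roots of a sparse univariate polynomial can be isolated with polynomially many arithmetic operations \cite{sag}, and real feasibility in general has recently been placed in the counting hierarchy \cite{mei}.

\begin{rem}
We have not been able to settle the Univariate Threshold Conjecture, or to prove hardness for any fixed total number of variables. In our hard instances of $\cQ_2$ only two variables carry large exponents, but the number of quadratic variables grows. We also do not claim that $\feas(\cQ_2)$ is $\np$-hard. \dia
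\end{rem}

Assertion (4) has a geometric counterpart. By Descartes' Rule, a univariate polynomial with $k$ negative coefficients has at most $2k$ positive roots. In several variables, control by the number of negative coefficients ends exactly at $k=2$. Write $Z_+(f)$ for the zero set of $f$ in the open positive orthant, and $X_+(f)$ for the part of that orthant where $f\le0$.

\begin{thm}\label{thm:comp}
If $f\in\cN_1$ then $X_+(f)$ is convex in logarithmic coordinates. On the other hand, for every $n\ge1$ there is an $f\in\cN_2$, with $2n+1$ variables and at most $5n+7$ terms, such that $X_+(f)$ and $Z_+(f)$ are compact and each have at least $2^n$ connected components.
\end{thm}

The first statement is well known, and is included for contrast. It underlies the nonnegativity certificates of \cite{cs,idw} and the extensions of Descartes' Rule in \cite{ft}. We are not aware of an earlier exponential lower bound, or an earlier hardness result, for a bounded number of negative coefficients.

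Both of our main reductions borrow from mathematical programming. Assertions (2) and (3) rest on the superpolynomial lower bound for parametric shortest paths, due to Carstensen \cite{car} and Mulmuley and Shah \cite{ms} (see also \cite{gr}). Its relevance to Newton polygons is discussed by Hrube\v s and Yehudayoff \cite{hy}, and Frijio \cite{fri} has recently found large Newton polygons by a different method. We label the vertices of such a polygon by candidate solutions of a search problem, and arrange that the sign of each vertex coefficient tests its label. Assertion (4) adapts the method of Pardalos and Vavasis \cite{pv} and Matsui \cite{mat} for quadratic programs with one negative eigenvalue. The work there lies in expressing the entire program, constraints included, by a single polynomial with two negative terms and short coefficients.

\subsection{The Complexity of Univariate $A$-Discriminants}
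Let $\disc(\Z[x_1])$ be the problem of deciding whether the $A$-discriminant \cite{gkz} vanishes at a given $f\in\Z[x_1]$ with support $A$. Equivalently, we ask whether $f$ has a repeated root in $\C\setminus\{0\}$. Karpinski and Shparlinski \cite{ks} proved this problem hard under randomized reductions. It is pointed out in \cite{brs} that their stronger claim of $\np$-hardness was left without proof. We record a short one.

\begin{thm}\label{thm:disc}
$\disc(\Z[x_1])$ is $\np$-hard under deterministic polynomial-time reductions.
\end{thm}

Section \ref{sec:back} collects our tools and Section \ref{sec:proofs} proves the three theorems. One combinatorial lemma is deferred to Section \ref{sec:words}.

\section{Background and Ancillary Results}\label{sec:back}
Running times count bit operations, and $[k]:=\{1,\ldots,k\}$. Besides the $\np$-hardness of $\mathbf{3CNFSAT}$, we use three results from the literature.
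\begin{itemize}
\item[(F1)] For fixed $r$, all sign vectors attained on $\R^r$ by a list of polynomials in $\Z[x_1,\ldots,x_r]$ can be computed in time polynomial in the length of the list, the degrees, and the bit sizes of the coefficients \cite[Ch.\ 13]{bpr}.
\item[(F2)] Deciding whether a graph has a dominating set of at most $h$ vertices is $\mathbf{W}[2]$-complete with parameter $h$ \cite{df}.
\item[(F3)] Given a sparse $P\in\Z[x_1]$ and an integer $M\ge1$ in binary, it is $\np$-hard to decide whether $P$ vanishes at some $M$th root of unity. This goes back to \cite{pla}, and is stated in this form in \cite[Thm.\ 5]{cao}.
\end{itemize}

\begin{lemma}\label{lem:quad}
Let $M$ be a real symmetric $(n+1)\times(n+1)$ matrix with upper left $n\times n$ block $A$, and put $q(y):=(y,1)M(y,1)^T$. Then $q$ has no real root iff one of $\pm M$ is positive semidefinite and $\mathrm{rank}\,M>\mathrm{rank}\,A$.
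\end{lemma}

\noindent{\bf Proof:} If $q$ has no root then its sign is constant, so by homogeneity and continuity one of $\pm M$ is positive semidefinite. Suppose this holds. The quadratic form of $M$ then vanishes exactly on $\ker M$, and the vectors of $\ker M$ with last coordinate $0$ form $\ker A\times\{0\}$. So $q$ has a root iff $\dim\ker M>\dim\ker A$, that is, iff $\mathrm{rank}\,M\le\mathrm{rank}\,A$. \qed

\medskip
Next comes the version of the Carstensen--Mulmuley--Shah construction that we need. Fix $N\ge2$ and $h\ge1$, and set
\[ \Sigma:=\{0,\ldots,N-1\},\qquad L:=2^h-1,\qquad S:=2^hN,\qquad p_i:=2^h-2^{i-1}\quad(i\in[h]). \]

\begin{dfn}
A {\bf word} is an element $\omega\in\Sigma^L$. Its {\bf label} is $(\omega_{p_1},\ldots,\omega_{p_h})\in\Sigma^h$, and its {\bf state} at position $p$ is $\sigma_p:=\omega_1+\cdots+\omega_{p-1}$. Given functions $\alpha_p,\beta_p:\{0,\ldots,S\}\times\Sigma\to\Z$ for $p\in[L]$, we write $\alpha(\omega):=\sum_p\alpha_p(\sigma_p,\omega_p)$ and $\beta(\omega):=\sum_p\beta_p(\sigma_p,\omega_p)$. \dia
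\end{dfn}

\begin{lemma}\label{lem:words}
In time $S^{O(1)}$ one can tabulate functions $\alpha_p,\beta_p$, with positive integer values, that have the following property. For every $b\in\Sigma^h$ there is an integer $\lambda\ge0$ such that $\lambda\alpha(\omega)+\beta(\omega)$ is maximized by a unique word, and this word has label $b$.
\end{lemma}

In other words, each of the $N^h$ labels occurs at its own vertex of the convex hull of the points $(\alpha(\omega),\beta(\omega))$.

Our last tool is a polytope. Fix a 3CNF formula with $n\ge1$ variables and $k\ge0$ clauses, each clause having exactly three literals (repetitions allowed). On $\R^{2n+1}$, with coordinates $z=(z_0,b_1,\ldots,b_n,w_1,\ldots,w_n)$, define linear forms
\[ s_n:=0,\qquad s_{j-1}:=b_j+\frac{s_j}{8},\qquad s:=s_0,\qquad \psi:=\sum_{j=1}^n64^{1-j}\Big(b_j+\frac{w_j}4\Big). \]
Give the $j$th Boolean variable the value $b_j$, and its negation the value $z_0-b_j$. Let $\ell_1,\ldots,\ell_m$, where $m:=5n+k$, be the forms
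\[ -b_j,\qquad b_j-z_0,\qquad -w_j,\qquad w_j-2z_0,\qquad s_j-2(z_0-b_j)-w_j\qquad(j\in[n]), \]
together with one form for each clause, namely $z_0$ minus the sum of the values of its literals. Put
\[ \Pi:=\{z\mid z_0=1\text{ and }\ell_i(z)\le0\text{ for all }i\},\qquad\eta:=64^{-n}. \]
On $\Pi$ we have $0\le s_j\le8/7$ and $0\le\psi\le8/5$. At the point $o$ with $z_0=1$, all $b_j=1/2$, and all $w_j=1$, every $\ell_i$ is at most $-1/2$.

\begin{lemma}\label{lem:poly}\mbox{}
\begin{enumerate}
\item Every satisfying assignment $b\in\{0,1\}^n$ extends to a point of $\Pi$ at which $\psi=s^2$.
\item If $\psi-s^2\le2\eta$ at a point of $\Pi$, then each $b_j$ is within $1/8$ of $\{0,1\}$, and rounding $b$ gives a satisfying assignment.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Iterating $s_{j-1}^2=b_j^2+b_js_j/4+s_j^2/64$ gives
\[ \psi-s^2=\sum_{j=1}^n64^{1-j}\Big(b_j(1-b_j)+\frac{w_j-b_js_j}{4}\Big). \]
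For Assertion (1) take $w_j:=b_js_j$.

For Assertion (2), average the inequalities $w_j\ge s_j-2(1-b_j)$ and $w_j\ge0$ with weights $b_j$ and $1-b_j$. This yields $w_j-b_js_j\ge-2b_j(1-b_j)$, and so $\psi-s^2\ge32\eta\sum_jb_j(1-b_j)$. Hence $b_j(1-b_j)\le1/16$ and $\min\{b_j,1-b_j\}\le1/8$ for all $j$. Each clause has a literal of value at least $1/3$, and that literal must round to $1$. \qed

\section{The Proofs of Our Main Results: Theorems 3, 2, and 1}\label{sec:proofs}

\subsection{The Proof of Theorem \ref{thm:disc}}
Let $(P,M)$ be as in (F3). Reducing exponents modulo $M$, we may assume $\deg P<M$. The case $P=0$ is trivial. Otherwise let $c$ be the sum of the absolute values of the coefficients of $P$, and put $G:=12c(x^M-1)+P$.

Let $\zeta^M=1$ and $x=\zeta e^{u/M}$ with $|u|=1$. Then
\[ |x^M-1|=|e^u-1|\ge3-e>1/4\qquad\text{and}\qquad|P(x)|\le ec<3c. \]
By Rouch\'e's Theorem in the variable $u$, $G$ has a root in each of the $M$ disjoint sets $\{\zeta e^{u/M}\mid|u|<1\}$. Since $\deg G=M$, the roots of $G$ are simple and nonzero. So $(x^M-1)G$ has a repeated root iff $G$ vanishes at an $M$th root of unity, and this happens iff $P$ does. The product $(x^M-1)G$ can be expanded in polynomial time. \qed

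\subsection{Two Negative Terms: The Proof of Theorem \ref{thm:comp}}
We keep the notation of Lemma \ref{lem:poly}, and set
\[ \gamma:=\frac{\eta}{100},\qquad\Lambda:=\frac{250}{\gamma^2},\qquad\theta:=\frac1{2\Lambda},\qquad K:=\frac{800m}{\gamma^2}. \]
Choose a rational $\rho$ with $O(n)$ bits such that $\tau:=\ln\rho$ satisfies $|\tau-1|\le\gamma$. Let $\varphi(u):=e^u+e^{-u}-2$, so that $u^2\le\varphi(u)\le u^2e^{|u|}$. Our polynomial will come from the exponential sum
\[ g(z):=\Lambda\varphi(z_0-\tau)+200\sum_{i=1}^me^{K\ell_i(z)}+\frac{e^{\theta\psi(z)}-1}{\theta}-\frac{\varphi(\theta s(z))}{\theta^2}-\eta. \]
The first two summands hold $z$ near $\Pi$, where the last three approximate $\psi-s^2-\eta$.

The coefficients and exponent vectors of $g$ are rational and have polynomial bit size. The constant term is $2\theta^{-2}-2\theta^{-1}-\eta$, which is positive: the constant hidden in $-\varphi(\theta s)/\theta^2$ absorbs all the negative constants. So $g$ has at most $m+6$ terms, and only $e^{\theta s}$ and $e^{-\theta s}$ can have negative coefficients.

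\begin{lemma}\label{lem:g}\mbox{}
\begin{enumerate}
\item If $g(z)\le0$ then $|z_0-1|\le2\gamma$, the point $z/z_0$ lies in $\Pi$, and $\psi-s^2\le2\eta$ at that point.
\item For each satisfying assignment there is a $z$, with positive coordinates, such that $g(z)\le-\eta/2$ and the $b$-coordinates of $z/z_0$ round to that assignment.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} For Assertion (1), put
\[ d:=|z_0-\tau|,\qquad\mu:=\max\{0,\ell_1(z),\ldots,\ell_m(z)\},\qquad R:=1+d+\mu. \]
We have $-\mu\le b_j\le z_0+\mu$ and $w_j\ge-\mu$, so $|s|\le2R$ and $\psi\ge-2R$. Also $(e^{\theta\psi}-1)/\theta\ge\psi$ and $R^2\le9e^{R/4}$. The last three summands of $g$ therefore add up to at least
\[ -2R-4R^2e^{2\theta R}-1\ \ge\ -7R^2e^{R/4}\ \ge\ -63e^{R/2}\ \ge\ -52(e^d+e^\mu). \]
Since $e^d\le\varphi(d)+2$, the hypothesis $g(z)\le0$ gives
\[ (\Lambda-52)\varphi(d)+200\sum_ie^{K\ell_i(z)}\le156e^\mu. \]
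If some $\ell_i(z)$ were nonnegative, the left side would be at least $200e^\mu$. So every $\ell_i(z)$ is negative and $\mu=0$. Then $(\Lambda-52)d^2\le156$, whence $d\le\gamma$ and $|z_0-1|\le2\gamma$. In particular $\bar z:=z/z_0$ lies in $\Pi$. Moreover
\[ \psi(z)\ge\psi(\bar z)-4\gamma\qquad\text{and}\qquad\frac{\varphi(\theta s(z))}{\theta^2}\le s(\bar z)^2e^{6\gamma}\le s(\bar z)^2+10\gamma. \]
Hence $\psi(\bar z)-s(\bar z)^2\le g(z)+\eta+14\gamma\le2\eta$.

For Assertion (2), let $v\in\Pi$ be the point supplied by Lemma \ref{lem:poly}(1), and take $z:=\tau((1-\gamma)v+\gamma o)$. Its coordinates are positive and round as required. The first summand of $g(z)$ vanishes. Each $\ell_i(z)$ is at most $-\gamma/4$, so the second summand is at most $200m\cdot4/(K\gamma)=\gamma$.

Next, $0\le\psi(z)\le\psi(v)+4\gamma\le2$, so the third summand is at most $\psi(z)+\theta\psi(z)^2\le\psi(v)+5\gamma$. Finally, $s(z)\ge(1-\gamma)^2s(v)$, so
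\[ \frac{\varphi(\theta s(z))}{\theta^2}\ge s(z)^2\ge s(v)^2-6\gamma. \]
Since $\psi(v)=s(v)^2$, we get $g(z)\le12\gamma-\eta\le-\eta/2$. \qed

\medskip
Let $D$ be a common denominator of the exponent vectors of $g$, and substitute $z=2D(\ln|x_0|,\ldots,\ln|x_{2n}|)$. This turns $g$ into a Laurent polynomial with even exponents. Choose an integer $c\ge4/\eta$ that clears the denominators of its coefficients, and an integer $E$ larger than the absolute values of its exponents. Define
\begin{equation}\label{eq:f}
f(x):=1+c\,(x_0\cdots x_{2n})^{2E}g(z).
\end{equation}
Then $f$ lies in $\cN_2$, has at most $5n+k+7$ terms, and can be computed in polynomial time. It has the following three properties.
\begin{itemize}
\item[(a)] $f=1$ on the coordinate hyperplanes.
\item[(b)] Off these hyperplanes, $f(x)\le0$ implies $g(z)<0$.
\item[(c)] $f\le-1$ at the positive points $x$ corresponding to Lemma \ref{lem:g}(2), because all their coordinates exceed $1$.
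\end{itemize}

We can now prove Theorem \ref{thm:comp}. For the first statement, we may assume that there is exactly one negative term. After dividing by its monomial, the polynomial becomes a constant plus a positive combination of exponentials of linear forms in the $\ln x_i$. This is a convex function, so its sublevel sets are convex.

For the second statement, take $f$ as in (\ref{eq:f}) for the formula with $n$ variables and no clauses. By (b) and Lemma \ref{lem:g}(1), $X_+(f)$ is closed and bounded in logarithmic coordinates. So $X_+(f)$ and $Z_+(f)$ are compact. By Lemma \ref{lem:poly}(2), rounding $b/z_0$ is a locally constant map $X_+(f)\to\{0,1\}^n$, and by (c) it is onto. Each fiber is nonempty and compact, so it has a boundary point in the orthant, and $f$ must vanish there. The map is thus still onto when restricted to $Z_+(f)$, and both sets have at least $2^n$ connected components. \qed

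\subsection{Phase Transitions: The Proof of Theorem \ref{thm:main}}

\noindent\fbox{{\bf The Proof of Assertion (4):}}
Given a 3CNF formula, form $f$ as in (\ref{eq:f}). If the formula is satisfiable then $f$ takes both signs, by (a) and (c), and so has a real root. If $f$ has a real root, then (a), (b), Lemma \ref{lem:g}(1), and Lemma \ref{lem:poly}(2) produce a satisfying assignment.

If $f$ has $t$ terms, add to it the squares of $\lceil t^{1/\varepsilon}\rceil$ new variables. This preserves both membership in $\cN_2$ and the existence of a real root, and it meets the stated bound on the number of terms. \qed

\medskip
\noindent\fbox{{\bf The Proof of Assertion (1):}}
Write $2f=(y,1)M(x)(y,1)^T$ with $M$ symmetric over $\Z[x_1,\ldots,x_r]$, and let $A(x)$ be the upper left $n\times n$ block of $M(x)$. The coefficients of the characteristic polynomials of $M(x)$ and $A(x)$ are polynomials in $x$, of degree at most $(n+1)\deg f$ and with coefficients of polynomial bit size. For fixed $r$, evaluation and interpolation find them in time polynomial in $\size(f)+\deg f$.

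A real symmetric matrix has only real eigenvalues. By Descartes' Rule, the signs of the coefficients of its characteristic polynomial thus determine its rank and signature. So it suffices to list all sign vectors using (F1), and to test each of them using Lemma \ref{lem:quad}. \qed

\medskip
Assertions (2) and (3) follow from a single reduction. A {\bf box} in $\Sigma^h$ is a product $B_1\times\cdots\times B_h$ of arbitrary subsets of $\Sigma=\{0,\ldots,N-1\}$.

\begin{prop}\label{prop:box}
Given $N\ge2$, $h\ge1$, and $k\ge1$ boxes in $\Sigma^h$, one can construct in time $(2^hNk)^{O(1)}$ a polynomial $f\in\cQ_2$ that has a real root iff the boxes fail to cover $\Sigma^h$.
\end{prop}

\noindent{\bf Proof:} Take $\alpha_p,\beta_p$ from Lemma \ref{lem:words}. Let $\nu(\omega)$ be the number of boxes containing the label of the word $\omega$, and consider
\[ F(x_1,x_2):=1+\sum_{\omega\in\Sigma^L}(2\nu(\omega)-1)\,x_1^{2\alpha(\omega)}x_2^{2\beta(\omega)}. \]
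If the boxes cover $\Sigma^h$ then every coefficient $2\nu(\omega)-1$ is positive, so $F\ge1$ on $\R^2$.

Suppose instead that some $b\in\Sigma^h$ lies in no box, and let $\lambda$ be given by Lemma \ref{lem:words}. The leading term of $F(T^\lambda,T)$ has positive degree and comes from a single word, whose label is $b$. Its coefficient is therefore $-1$, and $F(T^\lambda,T)<0$ for large $T$. Since $F(0,0)=1$, the polynomial $F$ has a real root.

We cannot afford to write $F$ out, so we evaluate it by a linear system. Let the $c$th box be $B_{c,1}\times\cdots\times B_{c,h}$. For $c\in[k]$ and $i\in[h]$, let $\chi_{c,p_i}$ be the indicator function of $B_{c,i}$. For all other pairs $(c,p)\in\{0,\ldots,k\}\times[L]$, put $\chi_{c,p}:=1$. Introduce unknowns $y_{c,p,\sigma}$ for $0\le c\le k$, $0\le p\le L$, and $0\le\sigma\le S$. Impose $y_{c,0,0}=1$, $y_{c,0,\sigma}=0$ for $\sigma>0$, and
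\[ y_{c,p,\sigma}=\sum_{a\in\Sigma,\ a\le\sigma}\chi_{c,p}(a)\,x_1^{2\alpha_p(\sigma-a,a)}x_2^{2\beta_p(\sigma-a,a)}\,y_{c,p-1,\sigma-a}\qquad(p\in[L]). \]
For each $x\in\R^2$ this triangular system has a unique solution. By induction on $p$, the value of $y_{c,p,\sigma}$ is the sum of
\[ \prod_{q=1}^p\chi_{c,q}(\omega_q)\,x_1^{2\alpha_q(\sigma_q,\omega_q)}x_2^{2\beta_q(\sigma_q,\omega_q)} \]
over all $(\omega_1,\ldots,\omega_p)\in\Sigma^p$ whose letters sum to $\sigma$. The letters of a word sum to at most $S$, so the additional equation
\[ 1+2\sum_{c=1}^k\sum_{\sigma=0}^Sy_{c,L,\sigma}-\sum_{\sigma=0}^Sy_{0,L,\sigma}=0 \]
says exactly that $F(x)=0$.

All of these equations have degree $1$ in $y$. Let $f$ be the sum, over all of them, of the square of the difference between the two sides. Then $f\in\cQ_2$, it can be expanded in time $(Sk)^{O(1)}$, and it has a real root iff $F$ does. \qed

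\begin{rem}
The augmented matrix of the linear system above is square, and its determinant is $\pm F$. So Assertions (2) and (3) also hold for the problem of deciding whether a square matrix of sparse bivariate polynomials is singular at some real point. \dia
\end{rem}

\noindent\fbox{{\bf The Proof of Assertion (2):}}
Take $h:=\lceil\sqrt n\rceil$ and $N:=2^h$. After adding unused variables, split the Boolean variables into $h$ blocks of $h$. Assignments are then points of $\Sigma^h$, and the assignments that falsify a given clause form a box (possibly empty). The formula is satisfiable iff these boxes fail to cover $\Sigma^h$, so Proposition \ref{prop:box} gives the reduction.

Since $n\le\ell$, we have $\log\size(f)=O(\sqrt\ell)$. An algorithm with the stated running time, where we may assume $\varepsilon<1$, would thus decide satisfiability in time $2^{O(\ell^{1-\varepsilon/2})}$. This contradicts the Satisfiability Hypothesis. \qed

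\medskip
\noindent\fbox{{\bf The Proof of Assertion (3):}}
Take a graph with vertex set $\Sigma$ and a parameter $h$. For each vertex $u$, let $B_u$ be the set of vertices that are neither equal nor adjacent to $u$. An $h$-tuple of vertices dominates the graph iff it lies in none of the $N$ boxes $B_u^h$. If $\feas(\cQ_2)\in\pp$, then Proposition \ref{prop:box} decides the existence of such a tuple in time $2^{O(h)}N^{O(1)}$. Now apply (F2). \qed

\section{The Proof of Lemma \ref{lem:words}}\label{sec:words}
We build a cost function whose minimizer spells out the base $N$ digits of $\lambda$. Choosing a digit requires the value of all earlier digits, which is too large to keep in the state. Following \cite{car,ms}, the earlier digits are instead produced twice, once on each side of the new digit. A small difference between the costs of the two copies then supplies the missing value.

Let $W_0$ consist of the empty string, and let $W_j:=W_{j-1}\times\Sigma\times W_{j-1}$. Then $W_h=\Sigma^L$. Write $|\omega|$ for the sum of the letters of $\omega$. Put $u_j:=N^{h-j}$ and $H:=7SN^h$, and let $\lambda$ be a parameter.

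For $\omega=(\omega',a,\omega'')\in W_j$ and an initial state $\sigma$, set $\sigma':=\sigma+|\omega'|$ and $\sigma'':=\sigma'+a$. Starting from the value $0$ on $W_0$, define
\begin{align*}
v(\omega)&:=Nv(\omega'')+a,\\
V(\omega;\sigma)&:=NV(\omega'';\sigma'')+a\sigma',\\
C(\omega;\sigma)&:=H\big(C(\omega';\sigma)+C(\omega'';\sigma'')\big)+J(\omega;\sigma),
\end{align*}
where
\[ J(\omega;\sigma):=2Nu_j\big(V(\omega'';\sigma'')-V(\omega';\sigma)\big)+u_ja(a+1)-(2\lambda+1)a. \]
By induction, $0\le v(\omega)<N^j$ and
\begin{equation}\label{eq:shift}
V(\omega;\sigma)=V(\omega;0)+\sigma v(\omega).
\end{equation}

Call $\sigma$ {\bf admissible} for $W_j$ if $0\le\sigma\le S-(2^j-1)N$. In that case $\sigma$ and $\sigma''$ are admissible for $W_{j-1}$, and $0\le V(\omega;\sigma)\le Sv(\omega)$. For admissible $\sigma$ and $0\le\lambda\le N^h-1$ it follows that
\begin{equation}\label{eq:J}
|J(\omega;\sigma)|\le2SN^h+2N^{h+1}\le3SN^h.
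\end{equation}

Now fix $b\in\Sigma^h$ and let $\lambda:=\sum_{i=1}^hb_iN^{h-i}$. Let $\omega^0$ be the empty string and $\omega^j:=(\omega^{j-1},b_j,\omega^{j-1})$. Then $v_j:=v(\omega^j)$ equals $\lfloor\lambda/u_j\rfloor$, and $\omega^h$ has label $b$.

\medskip
\noindent{\bf Claim.} {\it For $\sigma$ admissible for $W_j$, the number $C(\omega^j;\sigma)$ does not depend on $\sigma$, and $C(\omega;\sigma)\ge C(\omega^j;\sigma)+1$ for every other $\omega\in W_j$.}

\medskip
The case $j=0$ is trivial. Assume the claim for $j-1$, and let $\omega=(\omega',a,\omega'')\in W_j$.

Suppose first that $\omega'=\omega''=\omega^{j-1}$. The term of $C$ that is multiplied by $H$ then depends on neither $\sigma$ nor $a$. By (\ref{eq:shift}),
\[ J(\omega;\sigma)=2Nu_j\big(|\omega^{j-1}|+a\big)v_{j-1}+u_ja(a+1)-(2\lambda+1)a, \]
which does not depend on $\sigma$. Replacing $a$ by $a+1$ changes this expression by
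\[ 2\big(u_j(Nv_{j-1}+a+1)-\lambda\big)-1. \]
Since $Nv_{j-1}+b_j=\lfloor\lambda/u_j\rfloor$, the change is at most $-1$ for $a<b_j$ and at least $1$ for $a\ge b_j$. So $a=b_j$ is the unique minimizer among these strings.

Suppose next that $\omega'$ or $\omega''$ differs from $\omega^{j-1}$. The inductive hypothesis and (\ref{eq:J}) give
\[ C(\omega;\sigma)-C(\omega^j;\sigma)\ge H-6SN^h\ge1. \]
This proves the claim. In particular, $\omega^h$ is the unique minimizer of $C(\,\cdot\,;0)$ on $\Sigma^L$.

It remains to put $C$ in the required form. Each $V(\omega;\sigma)$ is a fixed linear combination of products of a letter with the state at that letter. Unwinding the recursion therefore gives
\[ C(\omega;0)=\sum_{p=1}^L\big(c_p\,\sigma_p\omega_p+d_p\,\omega_p(\omega_p+1)-(2\lambda+1)e_p\,\omega_p\big), \]
with integers $c_p$, $d_p$, and $e_p>0$ that depend only on $N$, $h$, and $p$. They have $O(h^2\log N)$ bits, and the recursion computes them in time $S^{O(1)}$. Set
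\[ \alpha_p(\sigma,a):=1+2e_pa,\qquad\beta_p(\sigma,a):=\Gamma-c_p\sigma a-d_pa(a+1)+e_pa, \]
where $\Gamma$ is the least integer making all values of all $\beta_p$ positive. Then
\[ \lambda\alpha(\omega)+\beta(\omega)=L(\lambda+\Gamma)-C(\omega;0), \]
and the left side is maximized only by $\omega^h$. \qed

\end{document}
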